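\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\sc Linear Statistics of Multi-Spiked Hermitian Matrix Models under Optimal Regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.} This paper proves a central limit theorem (CLT) for linear spectral statistics (LSS) of the complex spiked Wishart, non-central Wishart and non-central $F$ ensembles, for all continuous test functions of Sobolev regularity $H^{1/2}$. This regularity is optimal: when the limiting variance formula is infinite, the variance of the statistic diverges. The number of spikes is fixed, but they may have any multiplicities and may lie below, at or above the phase transition. The $O(1)$ correction to the mean is identified under the same hypothesis. Passemier, McKay and Chen treated these models for analytic test functions and distinct spikes, and CLTs at or near $H^{1/2}$ have so far been confined to models without spikes. Our main tool is a mean-square bound which is uniform in the dimension and in the spike values. To obtain it, we write each model as a mixture of biorthogonal ensembles, relate their kernels to a classical kernel through first-order differential operators, and invert these operators by counting zeros.

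\section{Introduction}

Many test statistics of multivariate analysis are linear spectral statistics (LSS), that is, sums $\sum_k f(x_k)$ over the eigenvalues of a sample covariance matrix or an $F$ matrix. When the dimension and the sample size grow proportionally and $f$ is smooth, such a sum has Gaussian fluctuations of order one. The limiting variance is comparable to the squared $H^{1/2}$ seminorm of $f$. In the setting of invariant ensembles, Johansson \cite{Joh} conjectured that its finiteness is all that a central limit theorem (CLT) requires.

We study this question for the three complex ``spiked'' ensembles of Passemier, McKay and Chen \cite{PMC}: a central Wishart matrix whose covariance is a fixed-rank perturbation of the identity, and non-central Wishart and $F$ matrices with fixed-rank noncentrality. Using Coulomb fluid and saddlepoint approximations, those authors derived CLTs for analytic $f$ and distinct spikes, in which each spike adds a constant to the mean. They left general multiplicities as an unproved claim.

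Rigorous CLTs now cover much wider classes of matrices. For sample covariance matrices, analytic $f$ are treated in \cite{BS,WSY}, diverging spikes in \cite{LHBS}, and fluctuations about the expectation for $C^3$ and $C^2$ functions in \cite{NY} and \cite{LSX}. Non-central Wishart and $F$ matrices are treated in \cite{BNY} and \cite{BDP}. Most of these works allow real or non-Gaussian entries. All of them require differentiable test functions, and the Gaussian Poincar\'e inequality likewise costs a full derivative.

Rougher functions have been reached only in the absence of spikes. For the Gaussian unitary ensemble, Sosoe and Wong \cite{SW} handled bounded $H^{1/2}$ functions supported in the bulk, and Kopel \cite{Kop} included the edges. Hu \cite{Hu} treated the null complex Wishart ensemble when sample size and dimension differ by a constant, under a condition slightly stronger than finite variance at the soft edge. Functions in $H^{1/2+\varepsilon}$ supported in the bulk are the subject of \cite{LS} for Wigner matrices and of the recent preprint \cite{Zha} for Gaussian $\beta$-ensembles. Contiguity (see \cite{JO}) can carry null results over to subcritical spikes, but it is not available at or above the phase transition.

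The purpose of this paper is to reach the endpoint $H^{1/2}$ in all three spiked models. Theorem \ref{th:main} gives the CLT, with explicit centering and convergence of the mean and variance, for continuous $H^{1/2}$ functions. It includes soft and hard edges, critical spikes and all multiplicities, and it comes with a converse. To our knowledge it is the first such result for a spiked ensemble. For continuous $f$ it improves on \cite{Hu} even when all spikes vanish. As in \cite{PMC}, the entries are complex Gaussian and the number of spikes is fixed.

As in \cite{SW,Kop}, a variance bound reduces the CLT to polynomials. The difficulty is that spiked correlation kernels are not symmetric, and that their asymptotics change form at the phase transition. We expand the eigenvalue densities in Schur polynomials, which yields biorthogonal ensembles \cite{Bor} of the kind considered in \cite{Che,FW}. Their kernels are finite-rank perturbations of a classical kernel (compare \cite{DF}), and are linked to it by first-order differential operators. The main new step, Lemma \ref{le:div}, inverts these operators using Rolle's theorem, with constants that do not depend on the spikes. For polynomial $f$ we adapt the recurrence-matrix method of Breuer and Duits \cite{BD}.

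{\em Notation.} $\mathbb{C}\mathcal{W}_n(m,\mathbf\Sigma,\mathbf\Theta)$ is the $n\times n$ complex Wishart law with $m$ degrees of freedom, covariance $\mathbf\Sigma$ and noncentrality $\mathbf\Theta$. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $\iota=\sqrt{-1}$, and $\mathcal P_N$ is the space of polynomials of degree less than $N$. Test functions are real. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. For an interval $I$,
\[
[f]_I^2=\int_I\int_I\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\dif x\dif y .
\]

\section{General Results for Ensembles Tilted by a Schur Polynomial}\label{sec:gen}

We treat two weights $w$ on an interval $J$ in parallel, distinguished by $\tau\in\{0,1\}$. The parameters $m,m_1,m_2\ge n$ are integers, and $n\to\infty$.

\begin{assumption}[Laguerre case, $\tau=0$]\label{as:L}
$J=(0,\infty)$, $w(x)=x^\alpha e^{-nx}$, $\alpha=m-n$, and $m/n\to c\ge1$. We set $a,b=(1\mp\sqrt c)^2$.
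\end{assumption}

\begin{assumption}[Jacobi case, $\tau=1$]\label{as:J}
$J=(0,1)$, $w(x)=x^\alpha(1-x)^\beta$, $\alpha=m_1-n$, $\beta=m_2-n$, and $m_i/n\to c_i>1$. We set $\bar c=c_1+c_2$ and $a,b=(\sqrt{c_1(\bar c-1)}\mp\sqrt{c_2})^2/\bar c^{\,2}$.
\end{assumption}

Define $a_n,b_n$ by the same formulas, with the ratios $m/n$, $m_i/n$ in place of their limits. Let $\mu_n$ be the probability measure on $[a_n,b_n]$ with density
\[
\frac{\sqrt{(b_n-x)(x-a_n)}}{2\pi x}\quad(\tau=0),\qquad
\frac{m_1+m_2}{n}\,\frac{\sqrt{(b_n-x)(x-a_n)}}{2\pi x(1-x)}\quad(\tau=1),
\]
and put
\[
X_n(f)=\sum_{k=1}^nf(x_k)-n\int f\dif\mu_n .
\]
Call a compact interval $I$ with $[a,b]\subset I\subset\bar J$ \emph{admissible} if $\sup_n n\mu_n(J\setminus I)<\infty$. Any such $I$ which is a neighborhood of $[a,b]$ in $\bar J$ is admissible. The interval $[a,b]$ itself is admissible if the ratios converge at rate $O(n^{-2/3})$.

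Let $x_c=(a+b)/2$, $R=(b-a)/4$ and $z(\xi)=x_c+R(\xi+\xi^{-1})$. With $\hat f_l=\frac1\pi\int_0^\pi f(z(e^{\iota\theta}))\cos l\theta\dif\theta$, the usual limiting variance is
\begin{equation}\label{eq:sigma}
\sigma^2(f)=\sum_{l\ge1}l\hat f_l^{\,2}
=\frac1{4\pi^2}\int_a^b\!\!\int_a^b\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\frac{\big(4R^2-(x-x_c)(y-x_c)\big)\dif x\dif y}{\sqrt{(b-x)(x-a)(b-y)(y-a)}} .
\end{equation}
It satisfies $\sigma(f)\asymp[f]_{[a,b]}$; see \eqref{eq:double} below. For $t\ge0$ define
\begin{equation}\label{eq:mubar}
\bar\mu(f,t)=\frac1{2\pi}\int_0^\pi f(z(e^{\iota\theta}))\Big(\frac{1-t^2}{1-2t\cos\theta+t^2}-1\Big)\dif\theta+
\begin{cases}0,&t<1,\\ f(b)/2,&t=1,\\ f(z(t)),&t>1.\end{cases}
\end{equation}
If $f$ is a polynomial, expanding the Poisson kernel gives $\bar\mu(f,t)=\sum_{l\ge1}t^l\hat f_l$ in all three cases. For $\nu\ge0$ set
\[
t(\nu)=\frac{\nu}{\sqrt c}\quad(\tau=0),\qquad t(\nu)=\frac{\nu}{\bar c+\nu}\sqrt{\frac{c_2(\bar c-1)}{c_1}}\quad(\tau=1).
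\]

\subsection{New Results}

Fix $r\ge1$. For a partition $\kappa=(\kappa_1\ge\dots\ge\kappa_r\ge0)$ with Schur polynomial $s_\kappa$, let $\PP_\kappa$ be the law on $J^n$ with density proportional to
\[
s_\kappa(x)\,\Delta(x)^2\prod_{k=1}^nw(x_k).
\]
Thus $\PP_0$ is the Laguerre or Jacobi unitary ensemble. The first lemma places no restriction on the size of $\kappa$.

\begin{lemma}\label{le:bound}
Let $I$ be admissible. There is a constant $C$ such that, for all $n>r$, all $\kappa$ with at most $r$ parts, and all bounded Borel functions $f$,
\[
\E_\kappa\big[X_n(f)^2\big]\le C\big(\|f\|_\infty^2+[f]_I^2\big).
\]
\end{lemma}
\begin{proof}See Section \ref{sec:pfbound}.\end{proof}

\begin{lemma}\label{le:clt}
Suppose that $\kappa_\ell/n\to\nu_\ell\in[0,\infty)$ for $1\le\ell\le r$. Let $f$ be the sum of a polynomial and a bounded continuous function on $\bar J$.

{\rm(i)} If $[f]_I<\infty$ for an admissible $I$, then under $\PP_\kappa$ the variable $X_n(f)$ converges in law, with its first two moments, to $\mathcal N\big(\sum_\ell\bar\mu(f,t(\nu_\ell)),\sigma^2(f)\big)$.

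{\rm(ii)} In all cases, $\liminf_n\Var_\kappa X_n(f)\ge\sigma^2(f)$.
\end{lemma}
\begin{proof}See Section \ref{sec:pfclt}.\end{proof}

\section{Central Limit Theorems for the Spiked Models}

\subsection{Matrix Models and Eigenvalue Distributions}

The models are those of \cite{PMC}, except that spikes may coincide or vanish.
\begin{itemize}
\item {\em Model A (spiked central Wishart).} $\mathbf W\sim\mathbb C\mathcal W_n(m,\mathbf\Sigma,\mathbf 0)$, where $\mathbf\Sigma$ has eigenvalues $1+\delta_1\ge\dots\ge1+\delta_r\ge1$ and $n-r$ further eigenvalues equal to $1$. We put $\nu_\ell=c\delta_\ell$.
\item {\em Model B (spiked non-central Wishart).} $\mathbf W\sim\mathbb C\mathcal W_n(m,\mathbf I_n,\mathbf\Theta)$, where $\mathbf\Theta$ has eigenvalues $n\nu_1\ge\dots\ge n\nu_r\ge0$ and $n-r$ further eigenvalues equal to $0$.
\item {\em Model C (spiked multivariate $F$).} $\mathbf F=\mathbf W_1\mathbf W_2^{-1}$, with independent $\mathbf W_1\sim\mathbb C\mathcal W_n(m_1,\mathbf\Sigma,\mathbf\Theta)$ and $\mathbf W_2\sim\mathbb C\mathcal W_n(m_2,\mathbf\Sigma,\mathbf 0)$, and $\mathbf\Theta$ as in Model B.
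\end{itemize}
In Models A and B we impose Assumption \ref{as:L} and let $x_k$ be the eigenvalues of $\mathbf W/n$. In Model C we impose Assumption \ref{as:J} and let $x_k$ be the eigenvalues of $\mathbf F(\mathbf I_n+\mathbf F)^{-1}$, so that $\Tr g(\mathbf F)$ corresponds to $f(x)=g(x/(1-x))$. The spikes may also depend on $n$ and converge at any rate, in which case $\nu_\ell$ denotes the finite limit.

\begin{lemma}\label{le:mix}
In each model, the law of $(x_1,\dots,x_n)$ is $\sum_\kappa\pi_n(\kappa)\PP_\kappa$ for a probability measure $\pi_n$ on partitions with at most $r$ parts. Under $\pi_n$, $\kappa_\ell/n\to\nu_\ell$ in probability for each $\ell$.
\end{lemma}
\begin{proof}See Section \ref{sec:pfmix}.\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
Consider Model A, B or C, and let $f$ be bounded and continuous on $\bar J$.

{\rm(i)} If $[f]_I<\infty$ for some admissible $I$, then
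\begin{equation}\label{eq:main}
\sum_{k=1}^nf(x_k)-n\int f\dif\mu_n\ \overset{\mathcal L}{\longrightarrow}\ \mathcal N\Big(\sum_{\ell=1}^r\bar\mu(f,t(\nu_\ell)),\ \sigma^2(f)\Big),
\end{equation}
and the mean and variance converge as well.

{\rm(ii)} If $\sigma^2(f)=\infty$, then $\Var\sum_kf(x_k)\to\infty$.

{\rm(iii)} For admissible $I$ we have $\E[X_n(f)^2]\le C(\|f\|_\infty^2+[f]_I^2)$, where $C$ does not depend on $n$, $f$ or the values of the $r$ spikes.
\end{theorem}
\begin{proof}See Section \ref{sec:pfmain}.\end{proof}

In particular, suppose that the dimension ratios converge at rate $O(n^{-2/3})$. Taking $I=[a,b]$, we see that the variance stays bounded \emph{if and only if} $\sigma^2(f)<\infty$, and that the CLT then holds. An example is $f(x)=\sum_{j\ge1}j^{-1}2^{-j/2}\cos(2^jx)$, which is locally in $H^{1/2}$ but in no $H^{1/2+\varepsilon}$.

\subsection{Extension to unbounded test functions}

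\begin{corollary}\label{co:loc}
The convergence in law \eqref{eq:main} holds for every Borel function $f$ which satisfies $[f]_I<\infty$ for an admissible $I$ and is continuous on a neighborhood in $\bar J$ of $I\cup\{z(t(\nu_\ell)):t(\nu_\ell)>1\}$.
\end{corollary}
\begin{proof}See Section \ref{sec:pfmain}.\end{proof}

\begin{remark}
The point $z(t(\nu))$ equals $(1+\nu)(c+\nu)/\nu$ if $\tau=0$ and $(1+\nu)(c_1+\nu)/(\nu(\bar c+\nu))$ if $\tau=1$. These are the saddlepoints of \cite{PMC}, and the integral in \eqref{eq:mubar} is the mean correction given there. Corollary \ref{co:loc} therefore proves Theorems 1 and 2 and Claim 1 of \cite{PMC}, with two necessary adjustments. First, the centering uses the finite-$n$ ratios. Second, the last term of \eqref{eq:mubar} must be included: for $f\equiv1$ and $t>1$ the integral alone equals $-1$, whereas $X_n(1)=0$.
\end{remark}

\section{Proofs of the main results}

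\subsection{Proof of Lemma \ref{le:bound}}\label{sec:pfbound}

Since $|X_n(f)|\le2n\|f\|_\infty$, we may take $n$ large. Constants may depend on $r$, $I$ and the sequences $m,m_1,m_2$, but never on $n$, $\kappa$ or $f$. The standard formulas for Laguerre and Jacobi polynomials used below are in \cite[Chapters 4 and 5]{Sze}.

\subsubsection{Removing the spikes one at a time}

For $-1\le j\le r$ put $n_j=n-r+j$, $w_j=(1-\tau x)^{r-j}w$ and $U_j=w_j\mathcal P_{n_j}$. Let $p^{(j)}_i$ be the orthonormal polynomials of $w_j$, and let $h_i^{(j)}$ be the squared norms of the monic ones. For $i=n+O(1)$, the explicit norms give
\begin{equation}\label{eq:norms}
h^{(j)}_{i+1}/h^{(j)}_i\to R^2,\qquad h_i^{(j-1)}/h_i^{(j)}\to\big(c_2(\bar c-1)/\bar c^{\,2}\big)^\tau .
\end{equation}
We abbreviate $p=p^{(0)}_{n_0}$ and $p_-=p^{(0)}_{n_0-1}$. Set $N_j=n_j-1+\kappa_{r+1-j}$ for $1\le j\le r$, and
\[
E_j=\mathcal P_{n_0}+\operatorname{span}(x^{N_1},\dots,x^{N_j}),\qquad0\le j\le r .
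\]
The \emph{level $j$ ensemble} has $n_j$ points, with density proportional to $\Delta(x)\det[x_i^N]\prod_iw_j(x_i)$, where $N$ runs over the exponents in $E_j$. Level $r$ is $\PP_\kappa$, and level $0$ is a classical ensemble. Level $j$ is determinantal \cite{Bor}. Its kernel $K_j(x,y)\in U_j\otimes E_j$ represents the projection onto $U_j$ along $E_j^\perp$, where orthogonality refers to Lebesgue measure on $J$.

Consider the commuting operators $L_j=x\partial_x-N_j$ and their transposes $L_j^*=-x\partial_x-1-N_j$. Then $L_jE_j=E_{j-1}$. Moreover, $L_j^*(w_{j-1}q)$ is $w_j$ times a polynomial of degree exactly $\deg q+1$. Integration by parts produces no boundary terms, so $L_j^*$ maps $U_{j-1}$ into $U_j$ and $E_{j-1}^\perp\cap w_{j-1}\R[x]$ into $E_j^\perp$. Hence $K_jL_j^*=L_j^*K_{j-1}$ on $w_{j-1}\R[x]$. From now on, when applied to a kernel, $L_j^*$ acts on the first variable and $L_j$ on the second. Since the kernels are polynomials in the second variable, we obtain $L_jK_j=L_j^*K_{j-1}$, and so
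\begin{equation}\label{eq:inter}
L_1\cdots L_jK_j=L_1^*\cdots L_j^*K_0 .
\end{equation}

The spaces $U_j$ and $E_j$ are nested. Therefore $K_j-K_{j-1}=\varphi_j\otimes\chi_j$, with $\varphi_j\in U_j\cap E_{j-1}^\perp$ and $\chi_j\in E_j\cap U_{j-1}^\perp$. In particular, $\chi_j$ has at least $n_{j-1}$ zeros in $J$. Let $\Gamma=-(x\partial_x+y\partial_y+1)K_0$, which equals $(L_j^*-L_j)K_0$ for every $j$. By \eqref{eq:inter},
\[
\varphi_j\otimes L_1\cdots L_j\chi_j=L_1^*\cdots L_{j-1}^*\Gamma .
\]
For $j=1$ we have $\varphi_1\in U_1\cap E_0^\perp$ and $L_1\chi_1\in E_0\cap U_{-1}^\perp$, and both spaces are one-dimensional. Thus $\Gamma=\varphi\otimes\chi$, where
\begin{equation}\label{eq:Gamma}
\varphi=\sqrt{C_n}\,w_1p^{(1)}_{n_0},\qquad\chi=\sqrt{C_n}\,p^{(-1)}_{n_0-1}.
\end{equation}
Comparing leading coefficients, $C_n$ is $(h^{(1)}_{n_0}h^{(-1)}_{n_0-1})^{1/2}/h^{(0)}_{n_0-1}$ times $n$ if $\tau=0$, and times $\alpha+\beta+r+2n_0-1$ if $\tau=1$. So $C_n\asymp n$ by \eqref{eq:norms}. We may now normalize $\varphi_j$ and $\chi_j$ so that
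\begin{equation}\label{eq:phichi}
\varphi_j=L_1^*\cdots L_{j-1}^*\varphi,\qquad L_1\cdots L_j\chi_j=\chi .
\end{equation}

Consecutive levels can be coupled so that they interlace. Write $y\prec x$ for $x_1<y_1<\dots<y_{n_j-1}<x_{n_j}$. On this set take the density proportional to
\[
\Delta(x)\prod_ix_i^{N_j}w_j(x_i)\cdot\det\big[y_i^{N-N_j-1}\big],
\]
with $N$ running over the exponents in $E_{j-1}$. Integrating the determinant row by row shows that $x$ has the level $j$ law. The Dixon--Anderson integral \cite[Chapter 4]{For} states that
\[
\int_{y\prec x}\Delta(x)\prod_ix_i^{N_j}w_j(x_i)\dif x=\text{const}\cdot\Delta(y)\prod_iy_i^{N_j+1}w_{j-1}(y_i),
\]
so $y$ has the level $j-1$ law. Hence levels $0$ and $r$ can be coupled so that their numbers of points in any half-line differ by at most $r$.

\subsubsection{A change of variable}

Let $v(x)=x(1-\tau x)$, $\psi=p\sqrt{w_0}$ and $\psi_-=p_-\sqrt{w_0}$. The classical differential equation reads $v(v\psi_x)_x+Q\psi=0$, where
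\[
Q=\begin{cases}\Lambda v-\frac14(\alpha^2+n^2x^2),\quad\Lambda=n\big(n_0+\frac{\alpha+1}2\big),&\tau=0,\\[3pt]
\Lambda v-\frac14\big(\alpha^2(1-x)+(\beta+r)^2x\big),\quad\Lambda=\big(n_0+\frac{\alpha+\beta+r+1}2\big)^2-\frac14,&\tau=1.\end{cases}
\]
Define $Q_*$ by replacing $\Lambda$ with $n(n+\alpha/2)$ or $(n+(\alpha+\beta)/2)^2$ respectively, and $\beta+r$ with $\beta$. Then $Q\le Q_*$, and $n\mu_n$ has density $\sqrt{(Q_*)_+}/(\pi v)$. The integral of $\sqrt{Q_+}/(\pi v)$ is $n_0+\frac12$ or $\sqrt\Lambda-(\alpha+\beta+r)/2$ respectively. Hence
\begin{equation}\label{eq:mass}
n\mu_n-\frac{\sqrt{Q_+}}{\pi v}\dif x\quad\text{is a positive measure of mass }O(1).
\end{equation}

The roots $0\le\tilde a<\tilde b$ of $Q$ tend to $a,b$. On $(\tilde a,\tilde b)$ we use the variable $s=\log\frac{x-\tilde a}{\tilde b-x}\in\R$. Primes denote $s$-derivatives, $u$ is the variable corresponding to $y$, and $F(s)=f(x(s))$. Put
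\[
d=x'\asymp e^{-|s|},\qquad k=\sqrt Q\asymp n\sqrt d,\qquad M=\frac{kd}{v}\lesssim n\sqrt d,\qquad\eta=\frac xd\asymp\frac kM .
\]
The function $M/\pi$ will turn out to be the approximate density of points in the variable $s$. Call a function \emph{slow of size $h$} if it and each of its derivatives is $O(h)$. Since $d=(x-\tilde a)(\tilde b-x)/(\tilde b-\tilde a)\le x$ and $1-\tau x\asymp1$, each of $x,d,k,M,\eta$ is slow of its own size. In particular, each changes by a bounded factor on unit intervals.

A direct computation gives
\begin{equation}\label{eq:sinh}
x-y=2\sqrt{d(s)d(u)}\,\sinh\tfrac{s-u}2 .
\end{equation}
For an $s$-interval $G$, let $\omega(h)^2=\int_{s,s+h\in G}(F(s+h)-F(s))^2\dif s$. Then $[f]^2_{x(G)}=\frac14\int\omega(h)^2\sinh^{-2}(h/2)\dif h$. As $\omega(2h)\le2\omega(h)$,
\begin{equation}\label{eq:double}
\int_G\int_G\frac{(F(s)-F(u))^2}{\sinh^2((s-u)/4)}\dif s\dif u\le32\,[f]^2_{x(G)} .
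\end{equation}
In the analogous variable on $(a,b)$, the weight in \eqref{eq:sigma} is $\cosh\frac{s-u}2$. So \eqref{eq:double} also proves $\sigma(f)\asymp[f]_{[a,b]}$.

For $s\ge0$ we have $M\asymp ne^{-3s/2}$. For $s\le0$ we have $M\asymp n(x-\tilde a)^{3/2}/x$, and the logarithmic derivative of this last expression is at least $1/4$. Thus
\begin{equation}\label{eq:decay}
M(u)\lesssim M(s)e^{-|u-s|/4}\quad\text{if $s$ lies between $0$ and $u$.}
\end{equation}
Let $M_0$ be a large constant. Let $G_0=[s_-,s_+]$ be the component of $\{M\ge M_0\}$ containing $0$, and put $G=[s_-+1,s_+-1]$. By \eqref{eq:mass}, the mass of $n\mu_n$ beyond either end of $x(G_0)$ is at least a fixed multiple of $M_0$. So admissibility gives $x(G_0)\subset I$ once $M_0$ is large. By \eqref{eq:decay},
\begin{equation}\label{eq:sums}
\int_{\R\setminus G}M\dif s\lesssim1,\qquad\int_{G_0}M^{-\varepsilon}\dif s\lesssim1\quad\text{for each fixed }\varepsilon>0 .
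\end{equation}

We transfer functions to the variable $s$ as follows. A function of the first argument of a kernel is multiplied by $\sqrt{d/w_0}$, and a function of the second argument by $\sqrt{dw_0}$. The results carry a tilde. This preserves the pairing and the correlation measures. It turns $L_j$ and $L_j^*$ into
\[
\tilde L_j=\eta\partial_s-e_j,\qquad\tilde L_j^*=-\eta\partial_s-\eta'-e_j,\qquad e_j=N_j+\frac x2\,\partial_x\log w_0+\frac{\eta d'}{2d}.
\]
On $G_0$, the derivative $e_j'$ does not depend on $\kappa$ and is slow of size $nd+\eta\lesssim k$. Define
\[
\zeta_j=-(e_j+\iota\eta M),\qquad\text{so that }|\zeta_j|\asymp|e_j|+k .
\]
Then $\zeta_j^{\pm1}$ is slow of size $|\zeta_j|^{\pm1}$ on $G_0$, uniformly in $\kappa$.

\subsubsection{Estimates at level $0$}

We use the Pr\"ufer-type variable
\[
Z=(nk)^{-1/2}(v\psi_x+\iota k\psi),\qquad\text{which satisfies}\quad Z'=\iota MZ-\gamma\bar Z,\quad\gamma=\frac{k'}{2k}.
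\]
Here $\gamma$ is slow of size $1$, $(|Z|^2)'=-2\gamma\re Z^2$ and $(Z^2)'=2\iota MZ^2-2\gamma|Z|^2$. It follows that
\[
W=|Z|^2+\frac\gamma M\im Z^2+\frac{(\gamma/M)'}{2M}\re Z^2
\]
satisfies $W\asymp|Z|^2$ and $|W'|\lesssim W/M^2$ on $G_0$. By \eqref{eq:decay}, $W=W(0)(1+O(M^{-2}))$ there. Also $(\arg Z)'=M+O(1)$, so $1\ge\int_{|s|\le1}\psi^2\dif x\asymp\int_{-1}^1(\im Z)^2\dif s\asymp W(0)$. Consequently
\begin{equation}\label{eq:Z}
|Z^{(l)}|\lesssim M^l\quad\text{on $G_0$, for each }l\ge0 .
\end{equation}
Writing $Z^2=((Z^2)'+2\gamma|Z|^2)/(2\iota M)$, integrating by parts and using \eqref{eq:sums}, we get
\begin{equation}\label{eq:osc}
\Big|\int_GAZ^2\dif s\Big|\lesssim1\quad\text{whenever }|A|\lesssim1,\ |A'|\lesssim M^{1/2}.
\end{equation}

The lowering relation has the form
\begin{equation}\label{eq:lower}
R_n\psi_-=v\psi_x/g_n+(\lambda x+\lambda_0)\psi ,
\end{equation}
where $R_n\to R$ is the recurrence coefficient, $\lambda,\lambda_0=O(1)$, and $g_n$ equals $n$ if $\tau=0$ and $2n_0+\alpha+\beta+r+1$ if $\tau=1$. Inserting it in the Christoffel--Darboux formula and using \eqref{eq:sinh} gives
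\begin{align*}
\tilde K_0(s,u)={}&\frac n{g_n}\,\frac{\sqrt{k(u)/k(s)}\,\im Z(s)\re Z(u)-\sqrt{k(s)/k(u)}\,\re Z(s)\im Z(u)}{2\sinh((s-u)/2)}\\
&-\lambda n\sqrt{\frac{d(s)d(u)}{k(s)k(u)}}\,\im Z(s)\im Z(u).
\end{align*}
The square roots in the first line are $O(e^{|s-u|/4})$, and the coefficient in the second line is $O(e^{-|s-u|/4})$. Hence, by \eqref{eq:Z}, for $s,u\in G_0$ and $0\le l\le r$,
\begin{equation}\label{eq:K0}
|\partial_s^l\tilde K_0(s,u)|\lesssim M(s)^l\,\Omega(s,u),\qquad\Omega(s,u)=\Big(\frac1{M(u)}+\Big|\sinh\frac{s-u}4\Big|\Big)^{-1}.
\end{equation}
For $|s-u|\le1/M(u)$ we used here that the numerator vanishes at $s=u$, so that its quotient by $s-u$ is an average of its $s$-derivative.

On the diagonal, the same formula gives, for all $x\in J$,
\begin{equation}\label{eq:diag}
K_0(x,x)=\frac{\mathcal E}{g_nv}-\lambda\psi^2,\qquad\mathcal E=(v\psi_x)^2+Q\psi^2,\qquad\mathcal E_x=Q_x\psi^2 .
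\end{equation}
Write $x(G)=[x_-,x_+]$, and let $N_{\rm out}$ be the number of points outside this interval. We claim that
\begin{equation}\label{eq:out}
\E N_{\rm out}^2\lesssim1\quad\text{at levels $0$ and $r$.}
\end{equation}
Integrating by parts and using $Q\le0$ beyond $\tilde b$,
\[
\int_{J\cap\{x>x_+\}}\frac{\mathcal E}v\dif x\le|v\psi\psi_x|(x_+)+2\int_{x_+}^{\tilde b}\frac{Q\psi^2}v\dif x .
\]
The first term is at most $n|Z|^2\lesssim n$. On $[x_+,\tilde b]$ the function $\mathcal E$ decreases, so $Q\psi^2\le\mathcal E(x_+)\lesssim nk(x_+)$. The second term is therefore $O(nM(s_+))=O(n)$.

The left end is handled in the same way provided $\tilde a\gtrsim x_-$, since then $\int_{\tilde a}^{x_-}\dif x/v\lesssim(d/v)(x_-)$. If $x_->2\tilde a$, then $1\asymp M(s_-)\asymp n\sqrt{x_-}$, so $x_-\asymp n^{-2}$. Since $\tilde a\asymp\alpha^2/n^2$, the proviso holds unless $\alpha=0$, which occurs only for $\tau=0$. In that case the classical bound on Laguerre functions gives $\psi^2\le n$, and $\int_0^{x_-}Q\psi^2\dif x/x\lesssim n^3x_-\lesssim n$. Thus $\E N_{\rm out}\lesssim1$ at level $0$. There the kernel is conjugate to an orthogonal projection, so $\Var N_{\rm out}\le\E N_{\rm out}$. Interlacing now gives \eqref{eq:out} at level $r$ too.

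Finally, $\mathcal E=nk|Z|^2$ on $G$. So \eqref{eq:diag} and the estimate for $W$ give
\[
\tilde K_0(s,s)=\frac n{g_n}\big(W(0)M-\gamma\im Z^2\big)+O\big(M^{-1}+\sqrt d\big).
\]
Integrate over $G$. The left side gives $n+O(1)$ by \eqref{eq:out}, and $\int_GM\dif s=\pi n+O(1)$ by \eqref{eq:mass} and \eqref{eq:sums}. With \eqref{eq:osc}, this yields $nW(0)/g_n=1/\pi+O(1/n)$. As $M\lesssim n\sqrt d$, we conclude that on $G$
\begin{equation}\label{eq:rho0}
\tilde K_0(s,s)=\frac M\pi-\frac n{g_n}\gamma\im Z^2+O\big(M^{-1}+\sqrt d\big).
\end{equation}

\subsubsection{Inverting the operators $L_j$}

\begin{lemma}\label{le:div}
Fix $C_0$. There is a constant $C_1$ for which the following holds when $M_0$ is large enough. Let $1\le j\le r$, and let $T\in E_j$ have at least $n-C_0$ zeros in $J$. Suppose that $T_0=L_1\cdots L_jT$ satisfies $q_0T_0=q_1p+q_2p_-$, with polynomials $q_i$ of degree at most $C_0$ and $q_0\ne0$. Then, for $u\in G$,
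\[
|\tilde T(u)|\lesssim\prod_{i=1}^j|\zeta_i(u)|^{-1}\sup_{|s-u|\le C_1/M(u)}|\tilde T_0(s)| .
\]
\end{lemma}

\begin{proof}
If $T_0=0$, then $T$ is a combination of $j$ monomials, and Descartes' rule forces $T=0$. So assume $T_0\ne0$. Put $T_i=L_{i+1}\cdots L_jT$, so that $T_{i-1}=x^{N_i+1}\partial_x(x^{-N_i}T_i)$. Let $\#(g,D)$ be the number of distinct zeros of $g$ in $D$. For an interval $D\subset J$, Rolle's theorem gives
\[
\#(T_i,J)\ge n-C_0-r,\qquad\#(T_i,J\setminus D)\le\#(T_0,J\setminus D)+2r\le n-\#(T_0,D)+2r,
\]
since $\deg T_0<n$. Subtracting, $\#(T_i,D)\ge\#(T_0,D)-C_0-3r$.

The polynomial $p_-$ alternates in sign at the zeros of $p$. So $q_0T_0$ vanishes between two consecutive zeros of $p$, unless $q_2$ has a zero in that closed gap. If $q_2=0$, then $q_0T_0$ vanishes at every zero of $p$. In both cases $\#(T_0,D)\ge\#(p,D)-3C_0-1$. The zeros of $p$ in $G_0$ are those of $\im Z$, and $(\arg Z)'\ge M/2$ there. Hence there is $C_2$, independent of $M_0$, such that each $T_i$ has a zero in every subinterval of $[u-1,u+1]$ of length $C_2/M(u)$.

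Now consider an interval of length at most $2C_2/M(u)$ in $[u-1,u+1]$ whose endpoints are zeros of $\tilde T_i$. Let $s_*$ be an interior maximum point of $|\tilde T_i|$ on it. We have
\[
\eta\tilde T_i'-e_i\tilde T_i=\tilde T_{i-1},\qquad\tilde T_i'(s_*)=0 .
\]
If $|e_i|\ge\eta M$ at $s_*$, then $|\tilde T_i(s_*)|=|\tilde T_{i-1}(s_*)/e_i(s_*)|\lesssim\sup|\tilde T_{i-1}|/|\zeta_i(u)|$. Otherwise $|e_i|\lesssim\eta M\asymp|\zeta_i(u)|$ on the whole interval, and Gronwall's inequality, started at an endpoint, gives the same bound. Applying this for $i=j,\dots,1$ proves the lemma, with $C_1=2rC_2$ and $M_0\ge C_1$.
\end{proof}

\subsubsection{The variance}

Fix $x\in x(G)$ and let $T=K_r(x,\cdot)\in E_r$. By the reproducing property, $(y-x)T(y)$ is orthogonal to $w\mathcal P_{n-1}$. So $T$ has at least $n-2$ zeros. By \eqref{eq:inter} and the Christoffel--Darboux formula, $(y-x)^{r+1}T_0=q_1p+q_2p_-$ with $\deg q_i\le r$. By \eqref{eq:K0} and Leibniz' rule,
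\[
|\tilde L_1^*\cdots\tilde L_r^*\tilde K_0(s,u)|\lesssim\Omega(s,u)\prod_{i=1}^r|\zeta_i(s)| .
\]
Moving $u$ by at most $C_1/M(u)$ changes $\Omega$ by a bounded factor. Lemma \ref{le:div} therefore gives, for $s,u\in G$,
\[
|\tilde K_r(s,u)|\lesssim\Omega(s,u)\prod_{i=1}^r\frac{|\zeta_i(s)|}{|\zeta_i(u)|}.
\]
The factors that depend on $\kappa$ cancel in the two-point function:
\begin{equation}\label{eq:KK}
|\tilde K_r(s,u)\tilde K_r(u,s)|\lesssim\sinh^{-2}\big((s-u)/4\big).
\end{equation}

Let $S(f)=\sum_{x_k\in x(G)}f(x_k)$. Since $K_r$ is a projection, the variance of $\sum_kg(x_k)$ is $\frac12\iint(g(x)-g(y))^2K_r(x,y)K_r(y,x)\dif x\dif y$. Taking $g=f\mathbf 1_{x(G)}$ gives
\[
\Var_\kappa S(f)=\frac12\int_G\int_G(F(s)-F(u))^2\tilde K_r(s,u)\tilde K_r(u,s)\dif s\dif u-\Cov_\kappa\big(S(f^2),N_{\rm out}\big).
\]
Let $V\le n^2$ be the supremum of $\Var_\kappa S(f)$ over the ball $\|f\|_\infty+[f]_I\le1$. This ball is stable under $f\mapsto f^2$. So \eqref{eq:KK}, \eqref{eq:double}, \eqref{eq:out} and the Cauchy--Schwarz inequality give $V\lesssim1+\sqrt V$. Hence $V\lesssim1$, that is,
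\begin{equation}\label{eq:var}
\Var_\kappa S(f)\lesssim\|f\|_\infty^2+[f]_I^2 .
\end{equation}

\subsubsection{The mean}

Write $A\in\mathcal S(h)$ if $|A^{(l)}|\lesssim hM^{l/2}$ on $G$ for each $l\ge0$. Let $\varrho(s)=\tilde K_r(s,s)-M(s)/\pi$. We claim that
\begin{equation}\label{eq:claim}
|\varrho|\lesssim1\ \text{ on }G,\qquad\Big|\int\Phi\varrho\dif s\Big|\lesssim1,
\end{equation}
for real $\Phi\in\mathcal S(1)$ supported in the interior of $G$. By \eqref{eq:rho0} and \eqref{eq:osc}, both bounds hold for $\tilde K_0(s,s)-M/\pi$. It remains to prove them for each product $\tilde\varphi_j\tilde\chi_j$.

By orthogonality, $p^{(1)}_{n_0}$ and $(1-\tau x)p^{(-1)}_{n_0-1}$ are linear combinations of $p$ and $p_-$. The coefficients are bounded by $1$, because both polynomials have norm at most $1$ in $L^2(w_0)$. So \eqref{eq:Gamma} and \eqref{eq:lower} give
\[
\tilde\varphi=\re(AZ),\qquad\tilde\chi=\re(BZ),
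\]
where $A,B$ are slow of size $\sqrt k$ and $|\re A|,|\re B|\lesssim\sqrt{kd}$. In particular, $|\im(A\bar B)|\lesssim k\sqrt d$.

For any $D$ we have $(\re DZ)'=\re\big((\iota MD+D'-\gamma\bar D)Z\big)$. So, for $D\in\mathcal S(h)$,
\begin{equation}\label{eq:symb}
\tilde L_i^*\re(DZ)=\re\big((\zeta_iD+D_1)Z\big),\qquad D_1\in\mathcal S\big(h|\zeta_i|M^{-1/2}\big).
\end{equation}
By \eqref{eq:phichi}, \eqref{eq:symb} and Lemma \ref{le:div} applied to $\chi_j$,
\[
|\tilde\varphi_j|\lesssim\sqrt k\prod_{i<j}|\zeta_i|,\qquad|\tilde\chi_j|\lesssim\sqrt k\prod_{i\le j}|\zeta_i|^{-1}.
\]
Thus $|\tilde\varphi_j\tilde\chi_j|\lesssim k/|\zeta_j|\lesssim1$, which is the first bound.

For the second, let $Y=\re(\Phi AZ/\zeta_j)$. By \eqref{eq:symb}, both $\tilde L_1^*\cdots\tilde L_j^*Y$ and $\Phi\tilde\varphi_j$ equal $\re(\Phi A\zeta_1\cdots\zeta_{j-1}Z)$ up to $O(M^{-1/2}\sqrt k\prod_{i<j}|\zeta_i|)$. Multiply by $\tilde\chi_j$, integrate by parts, and use \eqref{eq:phichi} and \eqref{eq:sums}:
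\[
\int\Phi\tilde\varphi_j\tilde\chi_j=\int Y\tilde\chi+O(1)=\frac12\int\Phi|Z|^2\re\frac{A\bar B}{\zeta_j}+\frac12\re\int\frac{\Phi AB}{\zeta_j}Z^2+O(1).
\]
The last integral is $O(1)$ by \eqref{eq:osc}. On each of the half-lines $\pm s\ge0$, there is a number $e_*$ with $e_j=e_*+O(nd+\eta)=e_*+O(k\sqrt d+k/M)$ on $G$. Hence $|\zeta_j|\asymp|e_*|+k$, and
\[
\Big|\re\frac{A\bar B}{\zeta_j}\Big|\lesssim\frac{k|e_j|}{|\zeta_j|^2}+\sqrt d\lesssim\frac{k|e_*|}{(|e_*|+k)^2}+\sqrt d+\frac1M .
\]
Since $k\asymp ne^{-|s|/2}$, the integral of the right side over $G$ is bounded, whatever the value of $e_*$. This proves \eqref{eq:claim}.

Now let $\|f\|_\infty+[f]_I\le1$. Take a smooth partition of unity $\sum_{i\in\mathbb Z}\vartheta(s-i)=1$, with $\vartheta\ge0$ supported in $(-1,1)$. For integers $i$ with $[i-2,i+2]\subset G$, let $F_i$ be the mollification of $F$ at scale $\epsilon_i=M(i)^{-1/2}$. Put $\Phi=\sum_i\vartheta(\cdot-i)F_i$, summed over these $i$. Then $\Phi\in\mathcal S(1)$, and
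\[
\|F-F_i\|^2_{L^2(i-1,i+1)}\lesssim\frac1{\epsilon_i}\int_{|h|\le\epsilon_i}\omega(h)^2\dif h\lesssim\epsilon_i[f]_I^2 .
\]
So $\int_G|F-\Phi|\lesssim1+\sum_iM(i)^{-1/4}\lesssim1$, and \eqref{eq:claim} gives $|\int_GF\varrho|\lesssim1$. By \eqref{eq:mass} and \eqref{eq:sums}, $\frac1\pi\int_GFM=n\int f\dif\mu_n+O(1)$. Therefore $\E_\kappa S(f)=n\int f\dif\mu_n+O(1)$. Together with \eqref{eq:var} and \eqref{eq:out}, this proves Lemma \ref{le:bound}. \qed

\subsection{Proof of Lemma \ref{le:clt}}\label{sec:pfclt}

\subsubsection{Polynomial test functions}

Let $q$ be a polynomial, and consider first $\PP_0$. At indices $n+O(1)$, the off-diagonal and diagonal recurrence coefficients of $w$ tend to $R$ and $x_c$. Under this hypothesis, Breuer and Duits \cite{BD} show that the variance of $\sum_kq(x_k)$ tends to $\sigma^2(q)$ and that all higher cumulants tend to $0$. For the mean, integration by parts with $g=vx^l$ gives
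\[
\E_0\Big[\sum_{i,j}\frac{g(x_i)-g(x_j)}{x_i-x_j}+\sum_i(g\,\partial_x\log w)(x_i)\Big]=0 ,
\]
where the diagonal terms are derivatives. The equilibrium measure $n\mu_n$ satisfies the same identity, with integrals in place of sums. After division by $n^2$, the identity determines the moment of order $l+1$ from the lower ones, its coefficient being $-1$ or $-2-(\alpha+\beta)/n$. The covariances of power sums are bounded. So induction on $l$ gives $\E_0X_n(q)=O(1/n)$.

We now compare $\PP_\kappa$ with $\PP_0$. Orthogonality and comparison of leading coefficients give
\[
L_j^*\big(w_{j-1}p_i^{(j-1)}\big)=w_j\Big(g_{ij}\sqrt{h^{(j)}_{i+1}/h_i^{(j-1)}}\;p^{(j)}_{i+1}-(N_j-i)\sqrt{h_i^{(j-1)}/h_i^{(j)}}\;p_i^{(j)}\Big),
\]
where $g_{ij}=n$ if $\tau=0$ and $g_{ij}=\alpha+\beta+r-j+i+N_j+2$ if $\tau=1$. Let $i=n+O(1)$. By \eqref{eq:norms}, the first coefficient divided by $n$ has a positive limit, and the ratio of the second coefficient to the first tends to $-t(\nu_{r+1-j})$. Identify $wp^{(r)}_{n+i}$ with the monomial $\xi^i$. Then, for each fixed $i\in\mathbb Z$,
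\begin{equation}\label{eq:Psi}
\Psi_i:=n^{-r}L_1^*\cdots L_r^*\big(w_0p^{(0)}_{n_0+i}\big)\longrightarrow C_*\,\xi^i\mathcal B(\xi),\qquad\mathcal B(\xi)=\prod_{\ell=1}^r\Big(1-\frac{t(\nu_\ell)}\xi\Big),
\end{equation}
coefficientwise, with $C_*>0$. Multiplication by $q$ is a banded matrix, and it converges entrywise to multiplication by $\mathsf q=q(z(\xi))$.

On $w\R[x]$, the operator $K=K_r$ is the projection onto the negative powers of $\xi$ along the span of $\Psi_0,\Psi_1,\dots$. The corresponding projection $\Pi$ for $\PP_0$ simply deletes the nonnegative powers. By \eqref{eq:Psi}, $K$ converges entrywise to $\mathcal B\Pi\mathcal B^{-1}$, acting on formal Laurent series in $1/\xi$. The range of $K-\Pi$ lies in the span of $\xi^{-r},\dots,\xi^{-1}$.

The $l$th cumulant of $\sum_kq(x_k)$ under $\PP_\kappa$ is (see \cite{BD})
\begin{equation}\label{eq:cum}
\sum_{j=1}^l\frac{(-1)^{j+1}}j\sum_{l_1+\dots+l_j=l,\ l_i\ge1}\frac{l!}{l_1!\cdots l_j!}\Tr\big(Kq^{l_1}\cdots Kq^{l_j}\big).
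\end{equation}
Subtract from each trace the same trace with $\Pi$ in place of $K$, and telescope. Every resulting term contains a factor $K-\Pi$, so it involves only finitely many entries, at fixed positions. The difference therefore tends to $\Tr(\mathcal B\mathcal Y\mathcal B^{-1}-\mathcal Y)$, where $\mathcal Y=\Pi\mathsf q^{l_1}\cdots\Pi\mathsf q^{l_j}$. Since $\mathcal Y-\Pi\mathsf q^l$ has finite rank, this limit equals
\[
\Tr\big((\mathcal B\Pi\mathcal B^{-1}-\Pi)\mathsf q^l\big),
\]
which depends only on $l$. For $l\ge2$ the coefficients in \eqref{eq:cum} sum to zero, because $\log e^\xi=\xi$. So these cumulants have the same limits as under $\PP_0$.

For $l=1$, telescoping and conjugation invariance show that the trace is additive over the factors of $\mathcal B$. For a single factor $1-t/\xi$, the operator $\mathcal B\Pi\mathcal B^{-1}-\Pi$ kills negative powers and sends $\xi^i$ to $t^{i+1}\xi^{-1}$ for $i\ge0$. The trace is then $\sum_{i\ge1}t^i\hat q_i=\bar\mu(q,t)$. This proves (i) for polynomials.

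\subsubsection{Approximation}

If $\tau=0$, we first bound $x_{\max}=\max_kx_k$. We have $s_\kappa(x)\le x_{\max}^{|\kappa|}s_\kappa(1^n)$, and $\E_0s_\kappa(x)\ge2^{-|\kappa|}s_\kappa(1^n)$ by \eqref{eq:Hua} below. Concentration of the norm of a Gaussian matrix gives $\PP_0(x_{\max}>y)\le e^{-ny/2}$ for all $y$ above a constant. As $|\kappa|=O(n)$, there is a constant $b_*$ such that, for each fixed $l$ and large $n$,
\begin{equation}\label{eq:tail}
\E_\kappa\big[x_{\max}^l;\,x_{\max}>b_*\big]\le\E_0\big[(2x_{\max})^{|\kappa|+l};\,x_{\max}>b_*\big]\le e^{-n}.
\end{equation}
Take $b_*$ larger than $\max I$ and than every $z(t(\nu_\ell))$ with $t(\nu_\ell)>1$. If $\tau=1$, put $b_*=1$.

Given $\varepsilon>0$, there is a polynomial $q$ with $\sup_{[0,b_*]}|f-q|+[f-q]_I<\varepsilon$. Indeed, dilating $f$ about the midpoint of $I$ and mollifying gives a smooth approximation on $I$. It converges uniformly, and also in $[\cdot]_I$, since dilations and translations act continuously on the difference quotient in $L^2$. Extend it smoothly to $[0,b_*]$, keeping it uniformly close to $f$, and then approximate by a polynomial in $C^1$.

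Lemma \ref{le:bound}, applied to $(f-q)\mathbf 1_{[0,b_*]}$, and \eqref{eq:tail} give $\limsup_n\E_\kappa[X_n(f-q)^2]\lesssim\varepsilon^2$. Also $\sigma(f-q)\lesssim\varepsilon$ and $|\bar\mu(f-q,t(\nu_\ell))|\le2\varepsilon$. Letting $\varepsilon\to0$ proves (i).

\subsubsection{Lower bound on the variance}

Fix a polynomial $q$ of degree $l\ge1$. Constants, including $M_0$, may now depend on $q$ and on the sequence $\kappa$. We first show that, for bounded $g$,
\begin{equation}\label{eq:cov}
|\Cov_\kappa(X_n(g),X_n(q))|\lesssim\|g\|_\infty .
\end{equation}
By \eqref{eq:out} and the Cauchy--Schwarz inequality, we may assume that $g$ is supported in $x(G)$. The covariance is $\int g(x)H(x,x)\dif x$, where $H=(1-K)qK$. The range of $H$ lies in the span of $\Psi_0,\dots,\Psi_{l-1}$, so
\[
H(x,y)=\sum_{i=0}^{l-1}n^r\Psi_i(x)\,T^{[i]}(y),\qquad T^{[i]}\in E_r .
\]
Since $H$ kills $w\mathcal P_{n-l}$, each $T^{[i]}$ is orthogonal to this space and has at least $n-l$ zeros. Moreover, $L_1\cdots L_rT^{[i]}=\sum_{j=1}^lc_{ij}p^{(0)}_{n_0-j}$, where $H\Psi_{-j}=\sum_ic_{ij}\Psi_i$. The $c_{ij}$ are bounded, by \eqref{eq:Psi} and the entrywise convergence of $H$.

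By the three-term recurrence, each $p^{(0)}_{n_0+i}$ with $|i|\le l$ has the form $q_1p+q_2p_-$, with bounded degrees and coefficients. So $\sqrt{dw_0}\,p^{(0)}_{n_0+i}=\re(DZ)$ with $D$ slow of size $d^{1/4}$. Now \eqref{eq:symb} and Lemma \ref{le:div} give $|\tilde H(s,s)|\lesssim\sqrt d$ on $G$. This proves \eqref{eq:cov}.

Let $\sigma(\cdot,\cdot)$ be the bilinear form associated with $\sigma^2$. If $f$ is smooth, part (i) and polarization give $\Cov_\kappa(X_n(f),X_n(q))\to\sigma(f,q)$. By \eqref{eq:cov} and uniform approximation, the same holds for every $f$ in the lemma. Hence
\[
\liminf_n\Var_\kappa X_n(f)\ge2\sigma(f,q)-\sigma^2(q).
\]
Taking for $q$ the partial sums of the Chebyshev series of $f$ proves (ii). \qed

\subsection{Proof of Lemma \ref{le:mix}}\label{sec:pfmix}

Let $H_\kappa$ be the product of the hook lengths of $\kappa$, and let $(y)_\kappa=\prod_{(i,j)\in\kappa}(y+j-i)$, so that $s_\kappa(1^m)=(m)_\kappa/H_\kappa$. Put $\theta_\ell=\delta_\ell/(1+\delta_\ell)$ in Model A. In Models B and C, let $\theta_1\ge\dots\ge\theta_r$ be the $r$ largest eigenvalues of $\mathbf\Theta$. James' formulas \cite[Eqs.\ (95), (102), (109)]{Jam}, written in Schur polynomials, say that the density with respect to $\PP_0$ is
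\[
C_\theta\sum_\kappa\varpi_\kappa\frac{s_\kappa(\theta)\,s_\kappa(x)}{H_\kappa\,s_\kappa(1^n)},\qquad
\varpi_\kappa=n^{|\kappa|},\quad\frac{n^{|\kappa|}}{(m)_\kappa},\quad\frac{(m_1+m_2)_\kappa}{(m_1)_\kappa}
\]
in Models A, B and C respectively. Here $C_\theta=\prod_\ell(1-\theta_\ell)^m$ in Model A and $C_\theta=e^{-\sum_\ell\theta_\ell}$ otherwise. All terms are nonnegative, and they vanish if $\kappa$ has more than $r$ parts. The Hua--Kadell integrals \cite[Chapter 12]{For} give
\begin{equation}\label{eq:Hua}
\frac{\E_0s_\kappa(x)}{s_\kappa(1^n)}=\frac{(m)_\kappa}{n^{|\kappa|}}\quad(\tau=0),\qquad
\frac{\E_0s_\kappa(x)}{s_\kappa(1^n)}=\frac{(m_1)_\kappa}{(m_1+m_2)_\kappa}\quad(\tau=1).
\end{equation}
So, for any spike values, the mixture representation holds with the Schur measures \cite{Oko}
\[
\pi_n(\kappa)=C_\theta\,s_\kappa(\theta)s_\kappa(1^m)\quad\text{(Model A)},\qquad\pi_n(\kappa)=C_\theta\,s_\kappa(\theta)/H_\kappa\quad\text{(Models B and C)}.
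\]

Since the $\theta_\ell$ are ordered, $s_\kappa(\theta)\le s_\kappa(1^r)\prod_\ell\theta_\ell^{\kappa_\ell}\le(\kappa_1+1)^{r^2}\prod_\ell\theta_\ell^{\kappa_\ell}$. Dropping the column constraints on tableaux gives $s_\kappa(1^m)\le\prod_\ell\binom{m+\kappa_\ell-1}{\kappa_\ell}$, and clearly $H_\kappa\ge\prod_\ell\kappa_\ell!$. Therefore
\[
\pi_n(\kappa)\le(\kappa_1+1)^{r^2}\prod_{\ell=1}^r\PP(S_\ell=\kappa_\ell).
\]
Here the $S_\ell$ are independent, and are negative binomial with index $m$ and mean $m\delta_\ell$ in Model A, and Poisson with mean $\theta_\ell$ otherwise. By Chernoff's bound, $\PP(\max_\ell|S_\ell/n-\nu_\ell|>\varepsilon)$ is exponentially small in $n$, while $\E(S_1+1)^{2r^2}$ grows polynomially. The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{co:loc}}\label{sec:pfmain}

Part (iii) follows by averaging Lemma \ref{le:bound} over $\pi_n$. Lemma \ref{le:clt} holds along every sequence with $\kappa/n\to\nu$, and $\kappa/n\to\nu$ in probability under $\pi_n$. So the characteristic function and the first two moments of $X_n(f)$, conditionally on $\kappa$, converge in probability to those of the limit in \eqref{eq:main}. They are uniformly bounded by Lemma \ref{le:bound}, so their expectations converge. This proves (i). Part (ii) follows in the same way from $\Var X_n(f)\ge\sum_\kappa\pi_n(\kappa)\Var_\kappa X_n(f)$ and Lemma \ref{le:clt}(ii).

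For the corollary, let $D$ be the compact set in its statement. Choose a smooth function $g_1$ which equals $1$ near $D$ and has compact support in the neighborhood where $f$ is continuous. Choose a smooth $0\le g_2\le1$ which vanishes near $D$ and equals $1$ wherever $g_1\ne1$. For large $n$, $\int g_2\dif\mu_n=0$, so part (i) gives $\E\sum_kg_2(x_k)\to0$. Hence $X_n(f)=X_n(g_1f)$ with probability tending to one, and part (i) applies to $g_1f$. \qed

\end{document}
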